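\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lang}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\title[Pairwise-independent joinings and entropy]{A short proof of the Janvresse--de la Rue theorem on pairwise-independent joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pairwise-independent joining, entropy, subshift of finite type}
\subjclass[2020]{37A35, 37B10}

\begin{document}

\begin{abstract}
Suppose that three copies of a finite-valued stationary process can be joined so that they are pairwise independent and the third is a continuous function of the first two. Janvresse and de la Rue proved that the process is then periodic or has positive entropy. We prove this in a few lines, by following the probability of the most likely word of each length, and we obtain an explicit lower bound for the entropy. In two independent complements, we shorten the proofs of their results on irreducible aperiodic subshifts of finite type, and we show that such a process need not be of finite type.
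\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Janvresse and de la Rue~\cite{JR}, which restricts the processes admitting a certain kind of self-joining. We fix a finite alphabet $\A$ and a stationary $\A$-valued process $\xi=(\xi_i)_{i\in\ZZ}$ with law $\mu$. Ergodicity is not assumed. We write $\xi_i^j$ for $(\xi_i,\dots,\xi_j)$. For a word $w\in\A^n$ we put $\mu(w):=\PP(\xi_1^n=w)$, and we let $\Lang_n:=\{w\in\A^n:\mu(w)>0\}$. The entropy of the process is
\[
h(\xi):=\lim_{n\to\infty}\frac1n H(\xi_1^n),
\qquad\text{where}\quad
H(\xi_1^n):=\sum_{w\in\Lang_n}\mu(w)\log\frac1{\mu(w)}.
\]
The process is \emph{periodic} if there is $d\ge1$ such that, almost surely, $\xi_{i+d}=\xi_i$ for all~$i$.

\subsection{Pairwise independence}

\begin{definition}
A \emph{pairwise-independent joining} of $\xi$ is the law of a jointly stationary triple $(\xi,\xi',\xi'')$ of processes with law $\mu$, any two of which are independent.
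\end{definition}

There are two standard ways to obtain such a joining other than the product. In both, $\A=\ZZ/r\ZZ$ and $\xi'$ is an independent copy of $\xi$.

\begin{example}\label{ex:bernoulli}
The $\xi_i$ are independent and uniform, and $\xi'':=\xi+\xi'$.
\end{example}

\begin{example}\label{ex:periodic}
The integer $r$ is odd, $\xi_i=\xi_0+i$ with $\xi_0$ uniform, and $\xi'':=2\xi-\xi'$.
\end{example}

A question going back to del Junco and Rudolph~\cite{dJR} asks whether a weakly mixing system of zero entropy can have a pairwise-independent joining other than the product. Host~\cite{Host} ruled this out for systems with singular spectrum. The survey~\cite{RyzSurvey} describes further cases, and the connection with Rokhlin's multiple mixing problem. An affirmative solution of Rokhlin's problem has recently been announced~\cite{OpenAI}. None of these results is used below.

\subsection{The PIJ property}

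\begin{definition}[\cite{JR}]
The process $\xi$ has the \emph{PIJ property} if, under one of its pairwise-independent joinings, $\xi''_0$ is almost surely equal to a continuous $\A$-valued function of $(\xi,\xi')$.
\end{definition}

By compactness, such a function depends on finitely many coordinates. By stationarity, there are then an integer $p\ge0$, called the \emph{width}, and a map $\varphi$ such that almost surely
\begin{equation}\label{eq:width}
\xi''_i=\varphi\bigl(\xi_{i-p}^{i+p},{\xi'}_{i-p}^{i+p}\bigr)\qquad\text{for all } i\in\ZZ.
\end{equation}

Theorem~2.1 of~\cite{JR} states that a process with the PIJ property is periodic or has positive entropy. As explained there, the case of addition modulo~$2$ comes from work of Ryzhikov~\cite{Ryz93}, and the case $p=0$ is due to de la Rue~\cite{dlR1,dlR2}. When $p=0$, all words of $\Lang_n$ are equally likely, for every $n$. Hence they all have the same number of one-letter extensions, and this number is either eventually~$1$ or always at least~$2$. For $p>0$ the words need not be equally likely. The argument of~\cite{JR}, the only one we know for general~$p$, recovers enough uniformity from the zero-entropy hypothesis by a limiting procedure.

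\subsection{Results}

In Section~\ref{sec:main} we prove the theorem for every width, with the additional conclusion that the entropy, when positive, is at least $(\log2)/(2p+1)$. We keep one inequality between word probabilities from~\cite{JR}, and prove it again. The new step is to run de la Rue's dichotomy on the \emph{largest} probability of a word, asking whether it is halved each time the length grows by $2p+1$. No uniformity is then needed.

The remaining sections play no part in that proof. Section~\ref{sec:sft} derives the three theorems of~\cite[Section~3]{JR} from a single estimate on correlations. Section~\ref{sec:sofic} answers the question of~\cite[Section~4]{JR}: the PIJ property does not force the support of $\mu$ to be a subshift of finite type.

\section{Positive entropy or periodicity}\label{sec:main}

\subsection{Halving the largest probability}

\begin{theo}\label{th:main}
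If $\xi$ has the PIJ property with width $p$, then
\begin{itemize}
\item either $h(\xi)\ge\dfrac{\log2}{2p+1}$,
\item or $\xi$ is periodic.
\end{itemize}
\end{theo}

The proof uses only the numbers
\[
M_n:=\max_{w\in\Lang_n}\mu(w)\qquad(n\ge1).
\]
The following inequality is~\cite[Lemma~2.3(i)]{JR}. Its proof is the original one, written with finite words.

\begin{lemma}\label{lem:words}
Under the hypothesis of the theorem, $\mu(w)\ge M_{n+2p}$ for every $n\ge1$ and every $w\in\Lang_n$.
\end{lemma}

\begin{proof}
The blocks $U:=\xi_{1-p}^{n+p}$, $V:={\xi'}_{1-p}^{n+p}$ and $W:={\xi''}_1^n$ are pairwise independent, and by~\eqref{eq:width} $W$ is almost surely a function of $(U,V)$. Take $v\in\Lang_{n+2p}$ with $\mu(v)=M_{n+2p}$. Since $\PP(V=v,\,W=w)=\mu(v)\mu(w)>0$, some word $u$ satisfies $\PP(U=u,\,V=v,\,W=w)>0$. The function therefore takes the value $w$ at $(u,v)$, so that
\[
\mu(u)\mu(v)=\PP(U=u,\,V=v)\le\PP(U=u,\,W=w)=\mu(u)\mu(w).
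\]
Divide by $\mu(u)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $q:=2p+1$.

Suppose first that $M_{n+q}\le M_n/2$ for every $n\ge1$. Then every word of length $1+kq$ has probability at most $2^{-k}$. Hence $H(\xi_1^{1+kq})\ge k\log2$ for all $k$, and $h(\xi)\ge(\log2)/q$.

Otherwise, $M_{n+q}>M_n/2$ for some $n\ge1$. By the lemma, every word of $\Lang_{n+1}$ has probability greater than $M_n/2$. Two distinct words of $\Lang_{n+1}$ cannot share their first $n$ letters, since this prefix would have probability greater than $M_n$. So there is a map $f:\Lang_n\to\Lang_n$ such that, almost surely, $\xi_{i+1}^{i+n}=f(\xi_i^{i+n-1})$ for all~$i$. By stationarity $f$ is onto. It is therefore a permutation of the finite set $\Lang_n$, and its order is a period of~$\xi$.
\end{proof}

\subsection{Comparison with the earlier proofs}

For $p=0$, the ratio $M_n/M_{n+1}$ is the number of one-letter extensions of a word of $\Lang_n$, and the proof above reduces to that of~\cite[Theorem~3.5]{dlR1}. The bound $\log2$ is then attained by Example~\ref{ex:bernoulli} with $r=2$.

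For general $p$, the proof in~\cite{JR} goes from Lemma~\ref{lem:words} to the theorem in five steps:
\begin{enumerate}
\item words of equal length have comparable probabilities;
\item the conditional entropy of a letter, given a word, is thus either zero or bounded away from zero;
\item if $h(\xi)=0$, then with probability tending to $1$ a long block determines $p$ more letters on each side;
\item the blocks of a given length with this property have a common probability, which is eventually independent of the length;
\item hence all sufficiently long blocks have this property.
\end{enumerate}
The comparison of $M_{n+q}$ with $M_n/2$ replaces all five.

\section{The case of subshifts of finite type}\label{sec:sft}

Let $B$ be an irreducible aperiodic $0$--$1$ matrix indexed by $\A$, with Perron value $\beta$ and positive right eigenvector $(r_a)$. The measure of maximal entropy of the subshift defined by $B$ is the law of the stationary Markov chain with transition matrix $P_{ab}=B_{ab}r_b/(\beta r_a)$; see~\cite{LM}. The next statement gathers Theorems~3.1, 3.2 and~3.5 of~\cite{JR}.

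\begin{theo}\label{th:sft}
If this chain $\xi$ has the PIJ property, then $\beta$ is an integer, $\xi_{-\infty}^0$ and $\xi_k^{\infty}$ are independent for $k\ge|\A|$, and $B$ is shift equivalent to the $1\times1$ matrix $(\beta)$, which presents the full shift on $\beta$ symbols.
\end{theo}

We use an observation familiar from the spectral study of joinings (compare~\cite{Host,Ryz93}): a centered function of $\xi''$ is orthogonal to all functions of $\xi$ and to all functions of $\xi'$.

\begin{lemma}\label{lem:markov}
If a stationary irreducible aperiodic Markov chain $\xi$ on $\A$ has the PIJ property, then $1$ is the only nonzero eigenvalue of its transition matrix $P$.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta$ have maximal modulus among the eigenvalues other than~$1$. By the Perron--Frobenius theorem, the eigenvalue $1$ is simple and $0<|\theta|<1$. Fix $\rho$ with $\rho^2<|\theta|<\rho$. Then $P^k_{ab}=\mu(b)+O(\rho^k)$. By the Markov property, any two complex functions $g,g'$ on $\Lang_{2p+1}$ with mean zero satisfy
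\[
c_k(g,g'):=\EE\Bigl[\,\overline{g(\xi_{-p}^{p})}\;g'(\xi_{k-p}^{k+p})\Bigr]=O(\rho^k).
\]
Take $\psi\ne0$ with $P\psi=\theta\psi$. Since $\theta\neq1$, stationarity gives $\EE\,\psi(\xi_0)=0$. By pairwise independence, the function $F:=\psi\circ\varphi$ on $\Lang_{2p+1}\times\Lang_{2p+1}$ has mean zero in each variable when the other is fixed. Hence
\[
F(u,v)=\sum_{s,t\in\Lang_{2p+1}}F(s,t)\bigl(\mathbf 1_{u=s}-\mu(s)\bigr)\bigl(\mathbf 1_{v=t}-\mu(t)\bigr).
\]
This is a finite sum $\sum_i g_i(u)g'_i(v)$ in which all $g_i$ and $g'_i$ have mean zero. By~\eqref{eq:width} and the independence of $\xi$ and $\xi'$,
\[
\theta^k\,\EE|\psi(\xi_0)|^2
=\EE\bigl[\,\overline{\psi(\xi''_0)}\,\psi(\xi''_k)\bigr]
=\sum_{i,j}c_k(g_i,g_j)\,c_k(g'_i,g'_j)=O(\rho^{2k}).
\]
This contradicts $\rho^2<|\theta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sft}]
The matrix $B$ is similar to $\beta P$, so its eigenvalues, with multiplicity, are $\beta,0,\dots,0$. Thus $\beta=\tr B$ is an integer. Let $k\ge|\A|$. Then $P^k$ is the spectral projection for the eigenvalue $1$, that is, $P^k_{ab}=\mu(b)$. With the Markov property, this gives the independence.

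Finally, $B^k$ is a positive integer matrix of rank one. So $B^k=SR$, for a column $S$ and a row $R$ of positive integers. From $BB^k=B^kB=\beta B^k$ we get $BS=S\beta$ and $RB=\beta R$, and moreover $RS=\tr B^k=\beta^k$. These four identities are the definition of a shift equivalence between $B$ and $(\beta)$.
\end{proof}

\section{PIJ does not imply finite type}\label{sec:sofic}

Theorem~4.2 of~\cite{JR} says that the support of $\mu$ is of finite type if $\xi$ has the \emph{PIJ* property}, in which $\xi_0$ must also be a continuous function of $(\xi',\xi'')$. This extra requirement cannot be dropped.

\begin{theo}\label{th:sofic}
There is a process with the PIJ property whose support is not a subshift of finite type. In particular, PIJ does not imply PIJ*.
\end{theo}

\begin{proof}
We use the process known in coding theory as alternate mark inversion. For $x\in\{0,1\}^\ZZ$, put $(Dx)_i:=x_{i+1}-x_i\in\{-1,0,1\}$. Let $\xi:=D\eta$, where $\eta$ is a sequence of independent fair bits. The bits $|\xi_i|=\eta_i+\eta_{i+1}\bmod 2$ are again independent and fair. Take an independent copy $\xi'$ of $\xi$, and set
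\[
\zeta_i:=|\xi_i|+|\xi'_i|\bmod2,\qquad \xi'':=D\zeta .
\]
Conditionally on $\xi$, and also conditionally on $\xi'$, the bits $\zeta_i$ are independent and fair. So $\xi''$ has law $\mu$ and is independent of each of $\xi$ and $\xi'$. The triple is stationary and satisfies~\eqref{eq:width} with $p=1$.

The nonzero letters of $\xi$ alternate in sign. Thus, for every $n$, the words $10^n$ and $0^n1$ have positive probability, while $10^n1$ does not. In a subshift of finite type this is impossible for large~$n$.
\end{proof}

\section{Remaining questions}

The process of Theorem~\ref{th:sofic} cannot be obtained from Examples~\ref{ex:bernoulli} and~\ref{ex:periodic} by products and topological conjugacies, since these operations preserve finite type. It is, however, a continuous factor of Example~\ref{ex:bernoulli}, so it does not contradict the conjecture on continuous codings in~\cite[Section~5]{JR}. We also do not know whether the dependence on $p$ in Theorem~\ref{th:main} is necessary. Does every non-periodic process with the PIJ property have entropy at least $\log2$? Is its entropy always the logarithm of an integer?

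\end{document}
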